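\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Var}{\mathrm{Var}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Random polynomials: when the closest roots to the unit circle are Poisson}
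\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=\sum_{j=0}^n\xi_jz^j$, where the $\xi_j$ are independent copies of a non-constant real random variable $\xi$. We prove that the roots of $f$ at distance $O(n^{-2})$ from the unit circle converge to a homogeneous Poisson process, and that
\[ n^2\min_{f(\zeta)=0}\big||\zeta|-1\big|\to\Exp(1/6) \]
in distribution, if and only if $\xi$ is in the domain of attraction of the normal law. In particular finite variance suffices. This settles a conjecture of Michelen and Sahasrabudhe, which Cook, Nguyen, Yakir and Zeitouni had proved for sub-Gaussian coefficients. When the tail of $|\xi|$ is regularly varying with index $-\alpha\in(-2,0)$, we show that the limit is a mixed Poisson process with an explicit random intensity, and that the rescaled distance to the closest root is tight exactly when $\alpha\ge1$.
\end{abstract}

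\maketitle

\section{Introduction}

Let $\xi$ be a real random variable that is not almost surely constant, let $\xi_0,\ldots,\xi_n$ be independent copies of $\xi$, and put
\[ f(z)=\sum_{j=0}^n\xi_jz^j. \]
As soon as $\E\log(1+|\xi|)<\infty$, most roots of $f$ lie near the unit circle $\mathbb S$ \cite{IZa,SS}. This paper concerns the roots that lie nearest to it. Write $Z(f)$ for the set of roots and
\[ \Delta_n=n^2\,d(Z(f),\mathbb S) \]
for their rescaled distance from the circle.

For Gaussian coefficients, Shepp and Vanderbei \cite{SV} conjectured that $\Delta_n$ has order one and that the numbers $n^2(|\zeta|-1)$, $\zeta\in Z(f)$, are asymptotically Poisson. Konyagin and Schlag \cite{KS} proved that $\Delta_n$ is unlikely to be small. Michelen and Sahasrabudhe \cite{MS} then proved the conjecture, and found that $\Delta_n\to\Exp(1/6)$, where $\Exp(\lambda)$ is the exponential law with mean $1/\lambda$. They conjectured in turn \cite[Section 1.2]{MS} that the Poisson limit holds whenever $\E\,\xi=0$ and $\E\,\xi^2=1$.

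The strongest previous result is due to Cook, Nguyen, Yakir and Zeitouni \cite{CNYZ}. Building on the work of Cook and Nguyen \cite{CN}, they proved the Poisson limit for centered sub-Gaussian $\xi$, and remarked that a finite moment of sufficiently large order would be enough for their method. Under finite variance alone, the best result we know of is the one-sided bound of Barrera and Manrique \cite{BM}, a zero-free annulus of width $n^{-2}(\log n)^{-O(1)}$.

We prove the conjecture in full and determine exactly which coefficients give the Poisson limit. Recall \cite[Section XVII.5]{Feller} that $\xi$ is in the \emph{domain of attraction of the normal law} if and only if
\begin{equation}\label{eq:DAN}
\lim_{x\to\infty}\frac{x^2\,\PP(|\xi|>x)}{\E[\xi^2;\,|\xi|\le x]}=0.
\end{equation}
Since the roots come in conjugate pairs, we keep only those in the closed upper half plane. As suggested in \cite{MS}, we also record their arguments. Thus let $\nu_f$ be the point process
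\[ \big\{\big(n^2(|\zeta|-1),\arg\zeta\big): f(\zeta)=0,\ \zeta\neq0,\ \arg\zeta\in[0,\pi]\big\} \]
on $\R\times[0,\pi]$, with roots counted with multiplicity. We ignore the event $f\equiv0$, which is exponentially unlikely. Convergence of point processes always means convergence in distribution for the vague topology.

\begin{theorem}\label{thm:main}
Let $\xi$ be a non-constant real random variable. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\xi$ is in the domain of attraction of the normal law.
\item $\nu_f$ converges to the Poisson process of intensity $1/(12\pi)$ on $\R\times[0,\pi]$.
\item $\Delta_n\to\Exp(1/6)$ in distribution.
\item $\Delta_n\to\Exp(\lambda)$ in distribution, for some $\lambda\in(0,\infty)$.
\end{enumerate}
\end{theorem}

Finite variance implies \eqref{eq:DAN}, so forgetting the arguments gives the conjecture of Michelen and Sahasrabudhe. The coefficients need not be centered; for example, they may be uniform on $\{0,1\}$.

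\begin{corollary}\label{cor:main}
If $0<\Var(\xi)<\infty$, then $\{n^2(|\zeta|-1):f(\zeta)=0,\ \im\zeta\ge0\}$ converges to the Poisson process of intensity $1/12$ on $\R$, and $\Delta_n\to\Exp(1/6)$.
\end{corollary}

We also find the limit in the domain of attraction of every other stable law. For such coefficients Ibragimov and Zeitouni \cite{IZe} computed the expected distribution of the roots at the coarser scale $n^{-1}$. Fix $\alpha\in(0,2)$. Let $\Gamma_1<\Gamma_2<\cdots$ be a unit Poisson process on $(0,\infty)$, and let $t_j\in[0,1]$ and $\phi_j\in[0,2\pi]$ be uniform, with all of these independent. We shall see that, conditionally on $(\Gamma_j,t_j)_{j\geq1}$, the vector $\sum_j\Gamma_j^{-1/\alpha}e^{i\phi_j}(1,t_j)\in\C^2$ has a continuous density $p$. Define the random variable
\[ \Lambda_\alpha=\pi\int_\C|v|^2p(0,v)\,dv. \]
Here and below, integrals over $\C$ are with respect to area.

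\begin{theorem}\label{thm:stable}
Suppose that $\PP(|\xi|>x)$ is regularly varying with index $-\alpha$, where $0<\alpha<2$. Then $\nu_f$ converges to the process which, given $\Lambda_\alpha$, is Poisson of intensity $\Lambda_\alpha/\pi$ on $\R\times[0,\pi]$. In particular
\[ \PP(\Delta_n>t)\to\E\,e^{-2t\Lambda_\alpha}\qquad(t\ge0). \]
The variable $\Lambda_\alpha$ is finite and non-constant, and $\PP(\Lambda_\alpha=0)>0$ if and only if $\alpha<1$. Hence $(\Delta_n)$ is tight if and only if $\alpha\ge1$.
\end{theorem}

\subsection{A heuristic and outline of the proof}

Near a typical point of the circle, the function $w\mapsto f(e^{i\theta+w/n})$ looks, after normalization, like
\[ F(w)=\text{(a Gaussian function)}+\sum_jy_je^{i\phi_j}e^{t_jw}. \]
Here the $y_j$ are the largest coefficients and the $nt_j$ are their positions. Related local limits for trigonometric polynomials appear in \cite{IKM}. As $\theta$ moves around the circle, the Gaussian part and the phases $\phi_j$ are resampled, but the pairs $(y_j,t_j)$ are not. So the roots should be Poisson given these pairs, with intensity equal to the density of zeros of $F$ at the origin. Under \eqref{eq:DAN} there are no $y_j$, and this density is $1/(12\pi)$. Otherwise it is random.

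As in \cite{MS} and \cite{CNYZ}, we compute factorial moments. This requires the joint law of $f$ and $f'$ at $k$ points, on polynomially small scales. Under \eqref{eq:DAN} the central limit theorem comes with no rate, so the Edgeworth expansions of \cite{CN} are not available. Instead we bound the joint characteristic function by one integrable function, independent of $n$, at all frequencies up to $n^{10}$. This is Lemma~\ref{lem:main}, our main technical lemma. With it, a smoothed Kac--Rice formula and dominated convergence turn weak convergence, with no rate, into convergence of moments.

To prove Lemma~\ref{lem:main} we take finite differences with a step supplied by simultaneous Diophantine approximation. This idea is taken from Cook and Nguyen \cite{CN} and Do, Nguyen and Nguyen \cite{DNN}; see also \cite{KS}, where angles near rationals are already treated separately. What we add is to choose the step in terms of the frequency, and afresh at each difference, so that the frequency decreases in a controlled way. The loss is then a small power of the frequency rather than a power of $n$.

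For the converse we must handle completely arbitrary laws. We show that if \eqref{eq:DAN} fails, then there are infinitely many degrees at which either one coefficient dominates with probability bounded below, or the analysis above applies and gives a random intensity.

\subsection{Further questions}

Theorems~\ref{thm:main} and \ref{thm:stable} do not describe all subsequential limits when the tail of $\xi$ is irregular. In particular, we leave the following open.

\begin{question}
For which laws of $\xi$ is the sequence $(\Delta_n)$ tight?
\end{question}

It would also be interesting to know the rate of convergence in Corollary~\ref{cor:main} when $\E|\xi|^{2+\eps}<\infty$.

\section{Reduction to bounded coefficients}\label{sec:reduction}

In this section we condition on the large coefficients of $f$ and state the two estimates that we need for the conditioned polynomial. Throughout, $n$ is large and $c,C$ are positive constants that do not depend on $n$. We write $\|t\|$ for the distance from $t$ to $2\pi\Z$, and $B(w,r)$ for an open disc. For a random variable $X$ we put $\widetilde X=X-X'$, where $X'$ is an independent copy of $X$.

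For $x>0$ define
\[ T(x)=\PP(|\xi|>x),\qquad Q(x)=\E\min\{1,\xi^2/x^2\}=x^{-2}\int_0^x2yT(y)\,dy. \]
The function $Q$ is positive and continuous and tends to zero. Also $T\le Q$, the function $x^2Q(x)$ is non-decreasing, and
\begin{equation}\label{eq:logQ}
\log\frac{Q(x_1)}{Q(x_2)}=2\int_{x_1}^{x_2}\Big(1-\frac{T(x)}{Q(x)}\Big)\frac{dx}{x}.
\end{equation}
Condition \eqref{eq:DAN} says exactly that $T(x)/Q(x)\to0$.

A \emph{scaling} is a sequence $a_n\to\infty$, indexed by an infinite set of degrees $n$, such that for some $c,\beta_0>0$,
\begin{equation}\label{eq:scaling}
nQ(a_n)\to1\qquad\text{and}\qquad nQ(a_n/t)\ge ct^{\beta_0}\quad\text{for }1\le t\le a_n.
\end{equation}
Once a scaling is fixed, limits are taken along its degrees. Note that $a_n\ge c\sqrt n$, because $a_n^2Q(a_n)\ge Q(1)$.

We use the coordinates
\[ z=e^{w/n},\qquad w=w(x,\theta)=x/n+in\theta, \]
and call $\theta$ the \emph{angle} of $w$. Area in the $w$-plane is $dx\,d\theta$, and $n^2(|z|-1)=x+O(n^{-2})$ for bounded $x$.

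\begin{definition}\label{def:adm}
Fix $\beta\in(0,1]$ and $C_0\ge1$. A random function
\[ G(w)=A+\mu\sum_{j\in I_0}e^{jw/n}+\sum_{j\in S}b_je^{jw/n}+\sum_{j\in I_0\setminus S}\eta_je^{jw/n} \]
is \emph{admissible} if the following hold.
\begin{enumerate}[\rm(a)]
\item $I_0=\{-l,\ldots,n-l\}$ for an integer $0\le l\le n/4$. The set $S\subseteq I_0$ and the real numbers $A,b_j$ are deterministic, with $|S|\le C_0$ and $|b_j|\le C_0$.
\item $\mu$ is a real number with $n\mu^2\le C_0$. The $\eta_j$ are independent copies of a real variable $\eta$ with $\E\,\eta=0$, $|\eta|\le2$, $n\E\,\eta^2\le C_0$ and
\begin{equation}\label{eq:spread}
n\,\E\min\{1,t^2\widetilde\eta^{\,2}\}\ge t^\beta/C_0-C_0\qquad\text{for }0\le t\le n^{10}.
\end{equation}
\end{enumerate}
\end{definition}

All our estimates for admissible functions are uniform once $\beta$ and $C_0$ are fixed. In particular they are uniform in $A$, which is unrestricted. The parameters $A$ and $l$ are needed only for the converse in Theorem~\ref{thm:main}.

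\begin{lemma}\label{lem:condition}
Fix a scaling and $\eps\in(0,1]$. Let $\mu+\eta$, where $\E\,\eta=0$, have the law of $\xi/a_n$ conditioned on $|\xi|\le\eps a_n$. Then part {\rm(b)} of Definition~\ref{def:adm} holds for all large $n$, with $\beta,C_0$ independent of $n$.
\end{lemma}

\begin{proof}
We have $T(\eps a_n)\le\eps^{-2}Q(a_n)=O(1/n)$. Hence $\mu^2+\E\,\eta^2\le2Q(a_n)=O(1/n)$, and clearly $|\eta|\le2$. It remains to check \eqref{eq:spread}.

Let $m$ be a median of $\xi$ and put $H(x)=\E\min\{x^2,(\xi-m)^2\}$. Since $\xi$ is not constant, $H(x)\ge H(1)>0$ for $x\ge1$, and so $x^2Q(x)\le2H(x)+2m^2\le CH(x)$. The inequality $\PP(|\widetilde\xi|>y)\ge\frac12\PP(|\xi-m|>y)$ now gives $\E\min\{1,\widetilde\xi^{\,2}/x^2\}\ge cQ(x)$ for $x\ge1$. Thus, for $1\le t\le a_n$,
\[ n\,\E\min\{1,t^2\widetilde\eta^{\,2}\}\ge cnQ(a_n/t)-2nT(\eps a_n)\ge ct^{\beta_0}-C. \]
The left side is non-decreasing in $t$, and $\min\{t,a_n\}\ge ct^{1/20}$ for $1\le t\le n^{10}$. So \eqref{eq:spread} holds with $\beta=\min\{\beta_0,1\}/20$.
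\end{proof}

For an admissible $G$ and an interval of integers $I\subseteq I_0$, write
\[ G_I(w)=\sum_{j\in I\setminus S}\eta_je^{jw/n},\qquad G_0=G_{I_0},\qquad D(w)=\sum_{j\in I_0}e^{jw/n}. \]
We also fix the parameters
\[ K=(\log n)^2,\qquad\tau=n^{-5},\qquad\kappa=\beta^2/4000. \]

\begin{fact}\label{fact:basic}
Let $G$ be admissible. The following hold for $|\re w|\le1$ and $s\in\{0,1,2\}$.
\begin{enumerate}[\rm(a)]
\item Each moment of $|G_I^{(s)}(w)|$ is $O(1)$.
\item The event $\Omega$ that $|G_0^{(s)}(w)|\le K$ for all such $w,s$ has probability $1-O(e^{-cK})$.
\item $|D^{(s)}(w)|\le C\min\{n,\|\theta\|^{-1}\}$, where $\theta$ is the angle of $w$.
\end{enumerate}
\end{fact}

\begin{proof}
Bernstein's inequality for bounded independent summands gives $\PP(|G_I^{(s)}(w)|>t)\le Ce^{-ct}$, which proves (a). The function $G_0$ has period $2\pi in$ and its first three derivatives are always $O(n)$ in the strip. So (b) follows from a union bound over a net of mesh $1/n$. Part (c) follows by partial summation, as the weights $(j/n)^se^{j\re w/n}$ are bounded and have bounded variation.
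\end{proof}

\subsection{The main technical lemma}

For $0<\gamma\le1$, say that $(\theta_1,\ldots,\theta_k)\in[0,\pi]^k$ is \emph{$\gamma$-good} if
\[ \|d\theta_r\|\ge\gamma/n\quad\text{for all $r$ and all integers }1\le d\le n^\kappa,\qquad|\theta_r-\theta_s|\ge\gamma/n\quad\text{for }r\ne s. \]
This is a variant of the smooth and spread tuples of \cite{CN}. Given points $w_r=w(x_r,\theta_r)$, a function $G$, and a vector $\bu=(u_r,v_r)_{r\le k}\in\C^{2k}$ with Euclidean norm $|\bu|$, put
\[ \langle\bu,G\rangle=\re\sum_{r=1}^k\big(u_rG(w_r)+v_rG'(w_r)\big). \]
Note that $\langle\bu,e^{jw/n}\rangle=\psi_\bu(j)$, where
\begin{equation}\label{eq:psi}
\psi_\bu(j)=\re\sum_{r=1}^k(u_r+v_rj/n)z_r^j,\qquad z_r=e^{w_r/n}.
\end{equation}

\begin{lemma}\label{lem:main}
Let $G$ be admissible and let $I\subseteq I_0$ be an interval of at least $n/3$ integers. Suppose that $(\theta_1,\ldots,\theta_k)$ is $\gamma$-good and $|x_r|\le M$ for all $r$. Then
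\[ \big|\E\,e^{i\langle\bu,G_I\rangle}\big|\le C\exp\big(-c\gamma^{16k}|\bu|^{\beta/2}\big)\qquad\text{for }|\bu|\le n^{10} \]
and $n\geq C$, where $c,C$ depend only on $k,M,\beta,C_0$.
\end{lemma}

We prove Lemma~\ref{lem:main} in Section~\ref{sec:char}, after deducing the theorems from it.

\subsection{Discarding pathological roots}

Let $\Theta$ be the set of $1$-good angles in $[n^{-1/3},\pi]$. Taking $d=2$ shows that $\Theta\subseteq[n^{-1/3},\pi-1/(2n)]$. For $\delta\in(0,1)$, call a root $\zeta=w(x,\theta)$ of $G$ \emph{$\delta$-regular} if
\[ [\theta-n^{-3},\theta+n^{-3}]\subseteq\Theta\qquad\text{and}\qquad\delta\le|G'(\zeta)|\le1/\delta. \]
The following first moment estimates are deduced from Lemma~\ref{lem:main} in Appendix~\ref{sec:details}.

\begin{lemma}\label{lem:path}
Fix $M\ge1$ and $\delta\in(0,1)$. Let $G$ be admissible, and consider its roots $w(x,\theta)$ with $|x|\le M$ and $\theta\in[0,\pi]$.
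\begin{enumerate}[\rm(a)]
\item The probability that one of them is not $\delta$-regular is at most $C\delta+o(1)$.
\item The probability that there is any such root is at most $C/(1+A^2)+o(1)$.
\end{enumerate}
Here $C$ depends only on $M,\beta,C_0$.
\end{lemma}

\section{Understanding the limiting intensity}\label{sec:limit}

Let $\sigma\ge0$, and let $\cP=\{(y_j,t_j)\}$ be a countable subset of $(\R\setminus\{0\})\times[0,1]$ with the $t_j$ distinct and $\sum y_j^2<\infty$. Assume that $\sigma>0$ or that $\cP$ is infinite. Let $(N,N')$ be a circularly symmetric complex Gaussian vector with $\E|N|^2=1$, $\E N'\overline N=1/2$ and $\E|N'|^2=1/3$. With independent uniform phases $\phi_j$, put
\[ (F,F')=\sigma(N,N')+\sum_jy_je^{i\phi_j}(1,t_j). \]
This vector has characteristic function
\[ \Phi(u,v)=\E\,e^{i\re(uF+vF')}=\exp\Big(-\frac{\sigma^2}4\int_0^1|u+tv|^2dt\Big)\prod_jJ_0\big(y_j|u+t_jv|\big), \]
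where the Bessel function $J_0(s)=\E\,e^{is\cos\phi_1}$ satisfies $|J_0(s)|\le\min\{1,|s|^{-1/2}\}$. Any two points of $\cP$ contribute a factor $O(|(u,v)|^{-1/2})$. So $\Phi$ decays faster than every power, and $(F,F')$ and $F$ have bounded continuous densities $p$ and $p_F$. Define
\[ \Lambda=\Lambda(\sigma,\cP)=\pi\int_\C|v|^2p(0,v)\,dv. \]
For a Schwartz function $h$ on $\C$ write $\widehat h(v)=\int h(y)e^{-i\re(vy)}dy$. Fourier inversion gives
\begin{equation}\label{eq:hp}
\int_\C h(v)p(0,v)\,dv=(2\pi)^{-4}\int_{\C^2}\widehat h(v)\Phi(u,v)\,du\,dv.
\end{equation}

\begin{lemma}\label{lem:Lambda}
With this notation, the following hold.
\begin{enumerate}[\rm(a)]
\item If $\sigma\ge\eps$, or if at least five $j$ have $|y_j|\ge\eps$, then $\sup_v\int|\Phi(u,v)|\,du\le C\eps^{-2}$, with $C$ absolute.
\item $\Lambda$ is finite, it is positive if and only if $p_F(0)>0$, and $\Lambda(\sigma,\emptyset)=1/12$.
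\item Let $\Pi\neq0$ be a measure on $\R\setminus\{0\}$ with $\int\min\{1,y^2\}\,d\Pi<\infty$, which is infinite if $\sigma=0$. If $\cP$ is a Poisson process of intensity $\Pi(dy)\,dt$, then $\Lambda(\sigma,\cP)$ is not almost surely equal to a positive constant.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use $\int_0^1|u+tv|^2dt\ge|u+v/2|^2$ in the first case. In the second, use H\"older's inequality and $\int_\C|J_0(|u|)|^5du<\infty$.

For (b), note that every continuous compactly supported $h$ satisfies
\[ \int h(v)p(0,v)\,dv=\lim_{r\to0}(\pi r^2)^{-1}\E[h(F');\,|F|\le r]. \]
Suppose $(F,F')$ is a sum of independent vectors $(F_1,F_1')$ and $(F_2,F_2')$, where $F_i$ has density at most $p_i$. Take $0\le h(v)\le|v|^2$ and use $|F'|^2\le2|F_1'|^2+2|F_2'|^2$. Conditioning on each summand in turn, and then letting $h$ increase to $|v|^2$, we get
\begin{equation}\label{eq:split}
\Lambda\le2\pi\big(p_1\E|F_2'|^2+p_2\E|F_1'|^2\big).
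\end{equation}
Such a splitting exists: either split the Gaussian part in two, or split $\cP$ into two infinite sets. So $\Lambda<\infty$. Taking $h(v)=e^{-r|v|^2}$ in \eqref{eq:hp} and letting $r\to0$ shows that $\int p(0,v)\,dv=p_F(0)$, which gives the second claim. Finally, $N$ has density $1/\pi$ at $0$ and $\E[|N'|^2\mid N=0]=1/3-1/4$, so $\Lambda(\sigma,\emptyset)=1/12$.

For (c), choose $0<y_-<y_+<\infty$ with $\Pi(y_-\le|y|\le y_+)>0$. Form $\cP_m$ by adding to $\cP$ a further $m$ independent points, drawn from the normalized restriction of the intensity to $\{y_-\le|y|\le y_+\}\times[0,1/m]$. This changes only the law of the number of points in that set, so the law of $\cP_m$ is absolutely continuous with respect to that of $\cP$. Apply \eqref{eq:split} to $\cP_m$, with $(F_1,F_1')$ the contribution of the new points. Then $\E|F_1'|^2\le y_+^2/m$ and, by dominated convergence,
\[ p_1\le\int_\C\sup_{y\ge y_-}|J_0(y|u|)|^m\,du\to0. \]
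So $\Lambda(\sigma,\cP_m)\to0$ almost surely. If $\Lambda(\sigma,\cP)=\lambda$ almost surely, the same is true for every $\cP_m$, and hence $\lambda=0$.
\end{proof}

\subsection{A general limit theorem}

Call a scaling \emph{convergent} if the measures
\[ \omega_n(dy)=n\min\{1,y^2\}\,\PP(\xi/a_n\in dy), \]
whose total mass is $nQ(a_n)$, converge weakly to a probability measure $\omega$ on $\R$. In this case put $\Pi(dy)=\omega(dy)/\min\{1,y^2\}$ on $\R\setminus\{0\}$, and
\[ \sigma^2=\omega(\{0\})\quad\text{if }\E\,\xi^2=\infty,\qquad\sigma^2=\Var(\xi)/\E\,\xi^2\quad\text{if }\E\,\xi^2<\infty. \]
By \eqref{eq:scaling}, every $t\ge1$ satisfies
\[ \omega(\{0\})t^2+\int\min\{1,t^2y^2\}\,d\Pi=\lim nQ(a_n/t)\ge ct^{\beta_0}. \]
Therefore $\sigma>0$ or $\Pi$ is infinite. From now on $\cP$ is a Poisson process of intensity $\Pi(dy)\,dt$, so that $\Phi$, $p$ and $\Lambda$ are random. Both theorems of the introduction rest on the next one.

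\begin{theorem}\label{thm:general}
Along a convergent scaling, $\nu_f$ converges to the process which, given $\cP$, is Poisson of intensity $\Lambda(\sigma,\cP)/\pi$ on $\R\times[0,\pi]$. Consequently $\PP(\Delta_n>t)\to\E\,e^{-2t\Lambda}$ for all $t\ge0$.
\end{theorem}

Until the end of Section~\ref{sec:moments} we fix a convergent scaling and put
\[ X_j=\xi_j/a_n,\qquad G(w)=f(e^{w/n})/a_n. \]
We also fix $0<\eps<1<R$ such that $\Pi$ has no atom at $\pm\eps$ or $\pm R$. Let $m_0=5$ if $\sigma=0$, and $m_0=0$ otherwise. Put $S=\{j:|X_j|>\eps\}$ and
\[ \cE_n=\big\{m_0\le|S|\le R\text{ and }\max_j|X_j|\le R\big\}. \]
Let $\cE$ be the same event with the $y_j$ in place of the $X_j$. On $\cE_n$, conditionally on $S$ and $(X_j)_{j\in S}$, the function $G$ is admissible by Lemma~\ref{lem:condition}, with $A=l=0$ and $b_j=X_j-\mu$. The constants $\beta,C_0$ do not depend on the values conditioned on. We always apply the results of Section~\ref{sec:reduction} to $G$ through this conditioning.

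\begin{lemma}\label{lem:weak}
Fix $\bu$, $x_1,\ldots,x_k$, and angles such that $\theta_1,\ldots,\theta_k,\pi$ are linearly independent over $\mathbb Q$. Then
\[ \E\big[\one_{\cE_n}e^{i\langle\bu,G\rangle}\big]\to\E\Big[\one_\cE\prod_{r=1}^k\Phi(u_r,v_r)\Big]. \]
In particular $\PP(\cE_n)\to\PP(\cE)$.
\end{lemma}

\begin{proof}
Write $y^\circ=\max\{-1,\min\{1,y\}\}$ and $\mu_n=\E X_0^\circ$. We first check that
\begin{equation}\label{eq:mean}
n\mu_n^2\to\omega(\{0\})-\sigma^2.
\end{equation}
If $\E\,\xi^2<\infty$, then $a_n^2\sim n\E\,\xi^2$, $\omega=\delta_0$ and $a_n\mu_n\to\E\,\xi$, which gives \eqref{eq:mean}. Otherwise $a_n^2/n\to\infty$. For any fixed $y>0$, the Cauchy--Schwarz inequality gives $|\mu_n|\le y/a_n+(Q(a_n)T(y))^{1/2}$, and so $n\mu_n^2\to0$, as required.

For $|z|=1$, let $g(y)$ equal $1$ if $|y|\le\eps$, equal $z$ if $\eps<|y|\le R$, and vanish otherwise. Since $\omega_n\to\omega$, locally uniformly in $s\in\R$ we have
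\[ n\,\E\big[g(X_0)e^{isX_0}-1-isX_0^\circ\big]\to-\tfrac12\omega(\{0\})s^2+\int\big(g(y)e^{isy}-1-isy^\circ\big)\,d\Pi. \]
Expanding the logarithm to second order and using \eqref{eq:mean}, we obtain
\[ \log\E\big[g(X_0)e^{isX_0}\big]=is\mu_n+\frac{\Psi(s)+o(1)}n,\qquad\Psi(s)=-\frac{\sigma^2s^2}2+\int\big(g(y)e^{isy}-1-isy^\circ\big)\,d\Pi. \]
Put $s=\psi_\bu(j)$ and sum over $0\le j\le n$. The first terms contribute $o(1)$, since $\sum_j\psi_\bu(j)=O(1)$ by Fact~\ref{fact:basic}(c). By Weyl's criterion, the points $(j/n,j\theta_1,\ldots,j\theta_k)$ equidistribute in $[0,1]\times(\R/2\pi\Z)^k$. So $n^{-1}\sum_j\Psi(\psi_\bu(j))$ tends to
\[ \int_0^1\bigg(-\frac{\sigma^2}4\sum_r|u_r+tv_r|^2+\int\Big(g(y)\prod_rJ_0(y|u_r+tv_r|)-1\Big)\,d\Pi\bigg)dt. \]
By the exponential formula for Poisson processes, this says that
\[ \E\Big[e^{i\langle\bu,G\rangle}\prod_jg(X_j)\Big]\to\E\Big[\prod_r\Phi(u_r,v_r)\prod_jg(y_j)\Big]. \]
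To finish, multiply by $\sum_{m_0\le m\le R}z^{-m}$ and average over $|z|=1$.
\end{proof}

\section{Moments and a smoothed Kac--Rice formula}\label{sec:moments}

The coefficients may be discrete, so $G(w)$ need not have a density. We therefore replace the delta function in the Kac--Rice formula by a bump of width $\tau$. Fix a smooth probability density $\rho$ with compact support in $B(0,1)$, and put $\rho_\tau(y)=\tau^{-2}\rho(y/\tau)$.

Fix $\delta\in(0,1)$ and a Lipschitz function $\vp:\R\times[0,\pi]\to[0,1]$ supported in $|x|\le M$. We also regard $\vp$ as a function of $w$. Let $h(v)=|v|^2\chi(v)$, where $\chi:\C\to[0,1]$ is smooth, equals $1$ on $\delta/2\le|v|\le2/\delta$, and vanishes outside $\delta/4\le|v|\le4/\delta$. Define
\[ Y(w)=\one_\Theta(\theta)\,\vp(x,\theta)\,h(G'(w))\,\rho_\tau(G(w)). \]
Put $W_0=1$ and, for $k\ge1$,
\[ W_k=\int\one\Big\{|\theta_r-\theta_s|\ge\frac1{nK^2}\text{ for all }r\ne s\Big\}\prod_{r=1}^kY(w_r)\,dx_r\,d\theta_r. \]

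\begin{lemma}\label{lem:KR}
On $\cE_n\cap\Omega$, for large $n$, the roots $\zeta$ of $G$ with angle in $[0,\pi]$ can be given weights $m_\zeta\in[0,1]$ such that, for every $k$,
\[ W_k=\sum_{\zeta_1,\ldots,\zeta_k\text{ distinct}}m_{\zeta_1}\cdots m_{\zeta_k}. \]
Roots with $|x|>M+1$ have weight zero, and $\delta$-regular roots have $m_\zeta=\vp(\zeta)+O(n^{-3/2})$.
\end{lemma}

\begin{proof}
Call a point $w_0=w(x,\theta)$ \emph{tame} if $|x|\le M+1$, $\theta\in[n^{-1/3}/2,\pi]$ and $|G'(w_0)|\ge\delta/8$. Put $r_0=\delta/(32K)$. If $w_0$ is tame, then Fact~\ref{fact:basic} gives $|G''|\le2K$ on $B(w_0,r_0)$. So on this disc
\[ |G'(w)-G'(w_0)|\le|G'(w_0)|/2,\qquad\text{and hence}\qquad|G(w)-G(w')|\ge\delta|w-w'|/16. \]
Thus $G$ is injective on $B(w_0,r_0)$. Being an open map, it sends $B(w_0,r)$ onto a set containing $B(G(w_0),\delta r/16)$, for each $r\le r_0$.

This has three consequences. First, tame roots are simple and at distance at least $r_0$ from each other. Second, for a tame root $\zeta$, a change of variables gives
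\begin{equation}\label{eq:area}
\int_{B(\zeta,\sqrt\tau)}|G'|^2\rho_\tau(G)=1.
\end{equation}
Third, if $Y(w_0)\ne0$ then $w_0$ is tame, $|G(w_0)|<\tau$ and $|G'(w_0)|\ge\delta/4$. So there is a root within $16\tau/\delta<\sqrt\tau$ of $w_0$, and this root is tame.

Let $m_\zeta=\int_{B(\zeta,\sqrt\tau)}Y$ for tame roots, and $m_\zeta=0$ for the others. Then $0\le m_\zeta\le1$ by \eqref{eq:area}, and $Y$ vanishes outside these discs. Two points in the same disc have angles differing by less than $1/(nK^2)$. Two points in different discs have angles differing by more than this, since they are at distance at least $r_0/2$ and have real parts $O(1/n)$. This proves the formula for $W_k$.

Finally, a $\delta$-regular root with $|x|\le M+1$ is tame. On its disc we have $\one_\Theta(\theta)\chi(G')=1$ and $\vp=\vp(\zeta)+O(n\sqrt\tau)$. So the last claim follows from \eqref{eq:area}.
\end{proof}

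We now evaluate the moments. Put
\[ \Lambda_h=\int\vp\,dx\,d\theta\cdot\int_\C h(v)p(0,v)\,dv. \]
By \eqref{eq:hp} and Lemma~\ref{lem:Lambda}(a), $\Lambda_h$ is bounded by a constant on the event $\cE$.

\begin{lemma}\label{lem:moments}
For each $k\ge0$ we have $\E[\one_{\cE_n\cap\Omega}W_k]\to\E[\one_\cE\Lambda_h^k]$.
\end{lemma}

\begin{proof}
We always have $W_k=O(\tau^{-2k})$, so Fact~\ref{fact:basic}(b) allows us to drop $\Omega$. The case $k=0$ is part of Lemma~\ref{lem:weak}. For $k\geq1$, Fourier inversion gives
\[ q_n:=\E\Big[\one_{\cE_n}\prod_{r}h(G'(w_r))\rho_\tau(G(w_r))\Big]=(2\pi)^{-4k}\int_{\C^{2k}}\E\big[\one_{\cE_n}e^{i\langle\bu,G\rangle}\big]\prod_r\widehat\rho(\tau u_r)\widehat h(v_r)\,d\bu. \]
As $\widehat\rho$ and $\widehat h$ are Schwartz functions and $\tau=n^{-5}$, the range $|\bu|>n^{10}$ contributes $o(1)$, uniformly in the $w_r$. In the remaining range we apply Lemma~\ref{lem:main} with $I=I_0$. This shows that $q_n\le C\gamma^{-C}$ if the angles are $\gamma$-good and $|x_r|\le M$.

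Every tuple of angles that contributes to $W_k$ is $K^{-2}$-good. Those which are not $1$-good have two angles within $1/n$ of each other, so they contribute $O(K^C/n)=o(1)$ to the expectation. On the $1$-good tuples $q_n$ is bounded.

Almost every $\theta$ satisfies $\inf_{d\ge1}d^2\|d\theta\|>0$. So almost every fixed tuple of angles is $1$-good and lies in $\Theta^k$ for all large $n$, and also satisfies the hypothesis of Lemma~\ref{lem:weak}. For such a tuple, Lemma~\ref{lem:main} with $\gamma=1$ lets us use dominated convergence in $\bu$, and
\[ q_n\to(2\pi)^{-4k}\int_{\C^{2k}}\E\Big[\one_\cE\prod_r\widehat h(v_r)\Phi(u_r,v_r)\Big]d\bu=\E\Big[\one_\cE\Big(\int h(v)p(0,v)\,dv\Big)^k\Big]. \]
The equality uses \eqref{eq:hp}, and Fubini's theorem applies by Lemma~\ref{lem:Lambda}(a). Bounded convergence in the variables $(x_r,\theta_r)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
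On $\cE_n\cap\Omega$, Lemma~\ref{lem:KR} and the Bonferroni inequalities give, for every $L\geq1$,
\[ \Big|\prod_\zeta(1-m_\zeta)-\sum_{k<L}\frac{(-1)^kW_k}{k!}\Big|\le\frac{W_L}{L!}. \]
Take expectations, let $n\to\infty$ using Lemma~\ref{lem:moments}, and then let $L\to\infty$. Since $\Lambda_h$ is bounded on $\cE$, we get
\[ \E\Big[\one_{\cE_n\cap\Omega}\prod_\zeta(1-m_\zeta)\Big]\to\E\big[\one_\cE e^{-\Lambda_h}\big]. \]
Let $V_n$ be the product of $1-\vp$ over the points of $\nu_f$. There are at most $n$ roots. So if all roots with $|x|\le M+1$ and $\theta\in[0,\pi]$ are $\delta$-regular, then $V_n=\prod(1-m_\zeta)+O(n^{-1/2})$. By Lemma~\ref{lem:path}(a),
\[ \limsup_{n}\big|\E V_n-\E\,e^{-\Lambda_h}\big|\le C\delta+2\PP(\cE^c), \]
where $C$ does not depend on $\delta$. As $\delta\to0$ we have $\Lambda_h\to\frac\Lambda\pi\int\vp$. Moreover $\PP(\cE^c)$ can be made arbitrarily small by taking $\eps$ small and then $R$ large, because $\Pi$ is infinite when $m_0=5$. Hence
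\[ \E V_n\to\E\exp\Big(-\frac\Lambda\pi\int\vp\,dx\,d\theta\Big). \]
Taking $\vp=1-e^{-g}$, we see that the Laplace functionals of $\nu_f$ converge to those of the stated limit for all compactly supported Lipschitz $g\ge0$. Squeezing between such functions extends this to continuous $g$, which gives the convergence of $\nu_f$ \cite[Theorem 4.2]{Kallenberg}. For the last assertion, note that $\Delta_n>t$ exactly when $\nu_f$ has no point in $[-t,t]\times[0,\pi]$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:stable}}\label{sec:proofs}

\subsection{Domains of attraction}

Suppose that $T(x)/Q(x)\to1-\alpha/2$, where $0<\alpha\le2$. For $\alpha=2$ this is \eqref{eq:DAN}. For $\alpha<2$ it follows from the hypothesis of Theorem~\ref{thm:stable}, by Karamata's theorem \cite[Section VIII.9]{Feller}. For all large $n$ choose $a_n$ with $nQ(a_n)=1$. By \eqref{eq:logQ}, this is a scaling with $\beta_0=\alpha/2$, and
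\[ nT(ya_n)\to(1-\alpha/2)y^{-\alpha}\qquad(y>0). \]
So $(\omega_n)$ is tight, and every subsequence contains a convergent scaling. For each of these,
\begin{equation}\label{eq:Pi}
\Pi(\R\setminus[-y,y])=(1-\alpha/2)y^{-\alpha}\qquad(y>0).
\end{equation}

\begin{proof}[Proof that {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}$\Rightarrow${\rm(iv)} in Theorem~\ref{thm:main}]
Under (i) we have $\alpha=2$, so $\Pi=0$ and $\Lambda=1/12$ by Lemma~\ref{lem:Lambda}(b). The limit in Theorem~\ref{thm:general} is then the same for every subsequence, which proves (ii). From (ii) we get $\PP(\Delta_n>t)\to e^{-2t/12}$, which is (iii). Clearly (iii) implies (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By \eqref{eq:Pi} we have $\int\min\{1,y^2\}\,d\Pi=1$, so $\sigma=0$. Also the $|y_j|$, in decreasing order, are distributed as a constant multiple of $(\Gamma_j^{-1/\alpha})_j$. The value of $\Lambda(0,\cP)$ is unaffected by changing the signs of the $y_j$, or by multiplying them all by a constant. So $\Lambda$ has the law of $\Lambda_\alpha$ for every subsequence, and the convergence follows from Theorem~\ref{thm:general}.

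Now take $y_j=\Gamma_j^{-1/\alpha}$. By Lemma~\ref{lem:Lambda}, $\Lambda_\alpha$ is finite and is not a positive constant. Furthermore $\int|\Phi(u,0)|\,du\le C\Gamma_5^{2/\alpha}$, which has finite mean, and $\E\,\Phi(u,0)>0$ by the exponential formula. Hence $\E\,p_F(0)>0$, and so $\Lambda_\alpha$ is not identically zero.

If $\alpha<1$, then $\sum_{j\ge2}y_j\le\sum_{j\ge2}(\Gamma_j-\Gamma_1)^{-1/\alpha}$, and the latter sum is finite and independent of $\Gamma_1$. So $y_1>\sum_{j\ge2}y_j$ with positive probability. On this event $|F|$ is bounded away from zero, and $\Lambda_\alpha=0$.

If $\alpha\ge1$, then $\sum y_j=\infty$ almost surely. Condition on $\cP$ and write $F=F_1+F_2$, where $F_1$ consists of the first five terms. Then $F_1$ has a bounded continuous density $p_{F_1}$. Once $L$ is so large that $y_6\le\sum_{j=7}^Ly_j$, the support of $\sum_{j=6}^Ly_je^{i\phi_j}$ is the whole disc of radius $\sum_{j=6}^Ly_j$. The rest of the series is independent of this sum and tends to zero in probability as $L\to\infty$. So the support of $F_2$ is $\C$, and $p_F(0)=\E\,p_{F_1}(-F_2)>0$. Thus $\Lambda_\alpha>0$ almost surely.
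\end{proof}

\subsection{The converse}

We now select the degrees at which a failure of \eqref{eq:DAN} is visible. They come from record values of the tail, in the manner of P\'olya peaks.

\begin{lemma}\label{lem:heavy}
If $x^{1/2}T(x)$ is unbounded, then $(\Delta_n)$ is not tight.
\end{lemma}

\begin{proof}
By nearly maximizing $x^{1/2}T(x)$ over longer and longer intervals, we find arbitrarily large $x$ with $y^{1/2}T(y)\le2x^{1/2}T(x)$ for all $y\le x$. For such $x$ we have $\E\min\{|\xi|,x\}=\int_0^xT\le4xT(x)$. Take $n=\lfloor1/(32T(x))\rfloor$. For each $l$, Markov's inequality shows that $\sum_{j\ne l}\min\{|\xi_j|,x\}<x/4$ with probability at least $1/2$. So the disjoint events
\[ \Big\{|\xi_l|>x\text{ and }\sum_{j\ne l}|\xi_j|<x/4\Big\},\qquad0\le l\le n, \]
have total probability at least $(n+1)T(x)/2\ge1/64$. On each of them $|z^{-l}f(z)|>x-ex/4>0$ whenever $|\log|z||\le1/n$. Hence $\PP(\Delta_n\ge n/2)\ge1/64$ for infinitely many $n$.
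\end{proof}

\begin{lemma}\label{lem:records}
If $x^{1/2}T(x)$ is bounded and \eqref{eq:DAN} fails, then there is a scaling with $\liminf nT(a_n)>0$.
\end{lemma}

\begin{proof}
We have $Q(x)=O(x^{-1/2})$, so the positive continuous function $U(x)=x^{1/4}Q(x)$ tends to zero. Therefore the set
\[ \cR=\{x\ge1:U(x)\le U(y)\text{ for all }1\le y\le x\} \]
is closed and unbounded. We claim that $T/Q$ does not tend to zero along $\cR$.

Suppose that it does. By right-continuity, every large $x\in\cR$ is the left endpoint of an interval on which $T/Q<1/2$. By \eqref{eq:logQ}, $U$ decreases on this interval, which therefore lies in $\cR$. As $\cR$ is closed, it follows that $\cR$ contains a half-line. Then $T(x)/Q(x)\to0$ as $x\to\infty$, contrary to assumption.

So there are arbitrarily large $x\in\cR$ with $T(x)\ge cQ(x)$. Along a sparse sequence of these, put $n=\lfloor1/Q(x)\rfloor$ and $a_n=x$. The definition of $\cR$ gives \eqref{eq:scaling} with $\beta_0=1/4$.
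\end{proof}

\begin{proof}[Proof that {\rm(iv)}$\Rightarrow${\rm(i)} in Theorem~\ref{thm:main}]
Suppose that (iv) holds and (i) fails. Then $(\Delta_n)$ is tight, so Lemmas~\ref{lem:heavy} and \ref{lem:records} give a scaling with $\liminf nT(a_n)>0$.

Assume first that $(\omega_n)$ is tight, and pass to a convergent subsequence. Then $\Pi(|y|\ge1)\ge\limsup nT(a_n)>0$. Theorem~\ref{thm:general} and (iv) give $\E\,e^{-2t\Lambda}=e^{-\lambda t}$ for all $t\ge0$. So $\Lambda=\lambda/2$ almost surely, contradicting Lemma~\ref{lem:Lambda}(c).

Assume instead that $(\omega_n)$ is not tight. Then, along a subsequence, there are $R_n\to\infty$ with $nT(R_na_n)\ge c$. Consider the event that some $l\le n/4$ has $|\xi_l|>R_na_n$, while $|\xi_j|\le a_n$ for all $j\ne l$. Its probability is at least
\[ (n/4)\,T(R_na_n)\,(1-Q(a_n))^n\ge c'>0. \]
Condition on this event, and on $l$ and $\xi_l$. By Lemma~\ref{lem:condition} with $\eps=1$, the function $e^{-lw/n}f(e^{w/n})/a_n$ is admissible, with $S=\{0\}$, $b_0=0$ and $A=\xi_l/a_n-\mu$. Since $|A|\ge R_n-1$, Lemma~\ref{lem:path}(b) shows that, for each fixed $t$, the conditional probability of $\Delta_n\le t$ tends to zero. So $(\Delta_n)$ is not tight, again a contradiction.
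\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:char}

Fix a $\gamma$-good tuple and $|x_r|\le M$, and recall $\psi_\bu$ from \eqref{eq:psi}. Our aim is to show that the values $\psi_\bu(j)$ cannot all be close to $2\pi\Z$. Constants in this section do not depend on $\gamma$ or $\bu$.

Let $z$ be one of the $z_r$ or $\overline{z_r}$, so that $|z^j|=1+O(|j|/n^2)$ for $|j|\le n$. For an integer $1\le q\le n$ and a complex number $|y|\le2$, define $\nabla_{q,y}\psi(j)=\psi(j+q)-y\psi(j)$. This operator sends $(u+vj/n)z^j$ to $(u'+v'j/n)z^j$, where
\[ \begin{pmatrix}u'\\v'\end{pmatrix}=\begin{pmatrix}z^q-y&z^qq/n\\0&z^q-y\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix}. \]
The matrix has bounded norm and determinant $(z^q-y)^2$. Hence
\begin{equation}\label{eq:nabla}
c\,|z^q-y|^2\,|(u,v)|\le|(u',v')|\le\big(|z^q-y|+2q/n\big)\,|(u,v)|.
\end{equation}
If $y=z^q$, the square of the matrix is zero.

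\subsection{Small frequencies}

\begin{lemma}\label{lem:gram}
If $I\subseteq[-n,n]$ is an interval of at least $n/5$ integers, then
\[ \sum_{j\in I}\psi_\bu(j)^2\ge cn\gamma^{16k-8}|\bu|^2. \]
\end{lemma}

\begin{proof}
Write $2\psi_\bu(j)$ as a sum of $2k$ terms $(u+vj/n)z^j$, where $z$ runs over the $z_s$ and $\overline{z_s}$. Their arguments $\pm\theta_s$ are at distance at least $\gamma/n$ from each other modulo $2\pi$. Indeed $|\theta_r-\theta_s|\ge\gamma/n$ for $r\neq s$, and $\theta_r+\theta_s$ lies between $2\theta_r$ and $2\theta_s$, which both belong to $[\gamma/n,2\pi-\gamma/n]$.

Choose $r$ with $|(u_r,v_r)|$ largest. For each of the other $2k-1$ values of $z$, let $\phi=\|\theta_r-\arg z\|$ and $q=\lfloor\min\{n/(100k),\pi/\phi\}\rfloor$. Then $c\gamma\le q\phi\le\pi$, and so $|z_r^q-z^q|\ge c\gamma$. Apply $\nabla_{q,z^q}$ twice, which removes the term belonging to $z$.

After these $4k-2$ operations only a term $(u'+v'j/n)z_r^j$ is left, and $|(u',v')|\ge c\gamma^{8k-4}|\bu|$ by \eqref{eq:nabla}. Each operation shortens the interval by its value of $q$, and multiplies the $\ell^2$ norm by at most $3$. The final interval $I'$ has at least $n/5-n/25$ elements. Therefore
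\[ \sum_{j\in I}\psi_\bu(j)^2\ge c\sum_{j\in I'}|u'+v'j/n|^2\ge cn|(u',v')|^2.\qedhere \]
\end{proof}

\subsection{Large frequencies}

Modulo $2\pi$ we may only use operators with integer coefficients, so we take $y=1$. The next lemma finds a step $q$ that shrinks every term of $\psi_\bu$, but does not shrink a chosen term too much.

\begin{lemma}\label{lem:step}
There is $\lambda_0=\lambda_0(k)>0$ such that the following holds for large $n$. If $n^{-\kappa/(k+1)}\le\lambda\le\lambda_0$ and $r\le k$, then some integer $1\le q\le\lambda n$ satisfies
\[ \|q\theta_s\|\le\lambda\quad\text{for all }s,\qquad\|q\theta_r\|\ge\gamma\lambda^{2k+2}. \]
\end{lemma}

\begin{proof}
Divide $(\R/2\pi\Z)^k$ into at most $(7/\lambda)^k$ boxes of side at most $\lambda$. One box contains $(q\theta_s)_s$ for at least $7^{-k}\lambda^{k+1}n$ integers $q\in[0,\lambda n]$. Subtracting the least of them, we get a set $\cB\subseteq[0,\lambda n]$ with
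\begin{equation}\label{eq:bohr}
|\cB|\ge7^{-k}\lambda^{k+1}n\ge2
\end{equation}
and $\|q\theta_s\|\le\lambda$ for all $q\in\cB$ and all $s$. Two elements of $\cB$ differ by some $d$ with $1\le d\le2(7/\lambda)^k\le\lambda^{-k-1}\le n^\kappa$.

Put $\lambda'=\gamma\lambda^{2k+2}$, and suppose that $\|q\theta_r\|<\lambda'$ for every $q\in\cB$. Then $\phi=\|d\theta_r\|$ satisfies $\gamma/n\le\phi\le2\lambda'$. As $q\in[0,n]$ runs through one residue class modulo $d$, the angle $q\theta_r$ moves around the circle in steps of length $\phi$, through a total length at most $\phi n/d$. So it visits the arc $(-\lambda',\lambda')$ at most $\phi n/d+2$ times, and each visit accounts for at most $2\lambda'/\phi+1\le4\lambda'/\phi$ values of $q$. Summing over the classes,
\[ |\cB|\le4\lambda'n+8d\lambda'/\phi\le(4+8d)\lambda^{2k+2}n\le24\cdot7^k\lambda^{k+2}n. \]
This contradicts \eqref{eq:bohr} if $\lambda_0$ is small enough.
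\end{proof}

\begin{lemma}\label{lem:descent}
If $I\subseteq[-n,n]$ is an interval of at least $n/3$ integers and $0<|\bu|\le n^{11}$, then
\[ \sum_{j\in I}\|\psi_\bu(j)\|^2\ge cn\gamma^{16k}\min\big\{|\bu|^2,|\bu|^{-\beta/2}\big\}. \]
\end{lemma}

\begin{proof}
Put $c_0=1/(2k)$. If $|\bu|\le c_0$ then $|\psi_\bu(j)|\le2$ on $I$, so $\|\psi_\bu(j)\|=|\psi_\bu(j)|$ and Lemma~\ref{lem:gram} applies. So assume that $|\bu|>c_0$, and set
\[ L=\lceil16(k+1)/\kappa\rceil,\qquad\lambda=\min\{\lambda_0,1/(10L)\}\cdot(|\bu|/c_0)^{-1/L}. \]
Since $|\bu|\le n^{11}$, this $\lambda$ is in the range of Lemma~\ref{lem:step}.

Keeping $\lambda$ fixed, we repeat the following step, starting from $\bu$. Given the current vector $\bu'$, choose $r$ with $|(u_r',v_r')|$ largest, take $q$ from Lemma~\ref{lem:step}, and define the next vector $\bu''$ by applying $\nabla_{q,1}$ to each term, so that $\psi_{\bu''}=\nabla_{q,1}\psi_{\bu'}$. We have $|z_s^q-1|\le2\lambda$ for all $s$, and $|z_r^q-1|\ge c\gamma\lambda^{2k+2}$. So \eqref{eq:nabla} gives
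\[ c\gamma^2\lambda^{4k+4}|\bu'|\le|\bu''|\le4\lambda|\bu'|. \]
Stop at the first vector $\bu^*$ of norm at most $c_0$. By the upper bound, this takes at most $L$ steps. By the lower bound, applied to the last step only, $|\bu^*|\ge c\gamma^2\lambda^{4k+4}$.

At each step $\|\psi_{\bu''}(j)\|\le\|\psi_{\bu'}(j+q)\|+\|\psi_{\bu'}(j)\|$, and the interval is shortened by $q\le\lambda n$. The final interval $I^*$ has at least $n/3-n/10\ge n/5$ elements. By Lemma~\ref{lem:gram},
\[ \sum_{j\in I}\|\psi_\bu(j)\|^2\ge4^{-L}\sum_{j\in I^*}\psi_{\bu^*}(j)^2\ge cn\gamma^{16k-4}\lambda^{8k+8}. \]
Since $(8k+8)/L\le\beta/2$, we have $\lambda^{8k+8}\ge c|\bu|^{-\beta/2}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We may assume that $|\bu|\ge1$. For real $s$ we have
\[ |\E\,e^{is\eta}|^2=\E\cos(s\widetilde\eta)\le\exp\big(-2\pi^{-2}\,\E\|s\widetilde\eta\|^2\big). \]
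Now $\langle\bu,G_I\rangle=\sum_{j\in I\setminus S}\eta_j\psi_\bu(j)$ and $\widetilde\eta\,\psi_\bu=\psi_{\widetilde\eta\bu}$. Hence
\[ \big|\E\,e^{i\langle\bu,G_I\rangle}\big|\le e^{|S|}\exp\Big(-\pi^{-2}\,\E\sum_{j\in I}\|\psi_{\widetilde\eta\bu}(j)\|^2\Big). \]
As $|\widetilde\eta|\le4$, Lemma~\ref{lem:descent} applies to $\widetilde\eta\bu$ whenever $\widetilde\eta\neq0$. Together with \eqref{eq:spread}, it gives
\[ \E\sum_{j\in I}\|\psi_{\widetilde\eta\bu}(j)\|^2\ge c\gamma^{16k}(4|\bu|)^{-\beta/2}\,n\,\E\min\{1,|\bu|^2\widetilde\eta^{\,2}\}\ge c\gamma^{16k}|\bu|^{\beta/2}-C.\qedhere \]
\end{proof}

\appendix

\section{Details from Section~\ref{sec:reduction}}\label{sec:details}

Here we prove Lemma~\ref{lem:path}. Throughout, $G$ is admissible, $P=G-G_0$ is its deterministic part, and $\gamma_0=n^{-\beta/256}$. A \emph{close root} is a root $w(x,\theta)$ of $G$ with $|x|\le M$ and $\theta\in[0,\pi]$. By Fact~\ref{fact:basic}, on $\Omega$ we have
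\begin{equation}\label{eq:derivs}
G'=\mu D'+O(K),\qquad|G'|+|G''|\le C\sqrt n\qquad\text{for }|\re w|\le1.
\end{equation}

We use two inequalities of Esseen \cite{Esseen}. For $r>0$, independent real variables $V_j$, and a complex variable $V$, they state that
\begin{align}
\sup_{y\in\R}\PP\Big(\Big|\sum_jV_j-y\Big|\le r\Big)&\le C\Big(\sum_j\E\min\{1,\widetilde V_j^2/r^2\}\Big)^{-1/2},\label{eq:esseen1}\\
\sup_{y\in\C}\PP(|V-y|\le r)&\le Cr^2\int_{|u|\le1/r}\big|\E\,e^{i\re(uV)}\big|\,du,\label{eq:esseen2}
\end{align}
where $C$ is an absolute constant.

\subsection{Angles very close to rationals}

\begin{lemma}\label{lem:rational}
With probability $1-o(1)$, the angle of every close root is $\gamma_0$-good.
\end{lemma}

\begin{proof}
A close root $\zeta$ whose angle is not $\gamma_0$-good lies in $B(in\theta_0,2\gamma_0)$, for one of the $O(n^{2\kappa})$ angles $\theta_0=2\pi a/d\in[0,\pi]$ with $a,d$ integers and $1\le d\le n^\kappa$. We claim that on $\Omega$ this forces
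\begin{equation}\label{eq:small}
|G(in\theta_0)|\le\gamma_0^{1/2}.
\end{equation}
If $\theta_0\ne0$, or if $n|\mu|\le K^2$, then $|G'|\le CK^2$ on the disc, by \eqref{eq:derivs} and Fact~\ref{fact:basic}(c). This gives \eqref{eq:small}.

Suppose then that $\theta_0=0$ and $n|\mu|>K^2$. On the disc we have $D'(w)=(n+1)(1/2-l/n)+O(n\gamma_0)$. Since $l\le n/4$, it follows that $\re(G'/\mu)\ge n/5-O(n/K)>0$. So $G$ is injective on the disc. As $\overline\zeta$ is also a root, $\zeta$ is real, and thus $|\zeta|\le M/n$. Now \eqref{eq:derivs} gives $|G(0)|=O(n^{-1/2})$, which proves the claim.

For each $j$, one of $|\cos j\theta_0|$ and $|\sin j\theta_0|$ is at least $1/2$. So in either the real or the imaginary part of $G(in\theta_0)$, at least $n/3$ of the $\eta_j$ have a weight of modulus at least $1/2$. By \eqref{eq:esseen1} and \eqref{eq:spread}, the probability of \eqref{eq:small} is $O(\gamma_0^{\beta/4})=O(n^{-\beta^2/1024})$. Since $2\kappa=\beta^2/2000$, a union bound finishes the proof.
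\end{proof}

\subsection{A weighted small ball estimate}

\begin{lemma}\label{lem:ball}
If $\theta$ is $\gamma$-good, $|x|\le M+1$ and $0\le s\le3$, then at the point $w(x,\theta)$ we have
\[ \tau^{-2}\,\E\big[(1+|G'|)^s;\,|G|\le\tau\big]\le C\gamma^{-64/\beta}\,\frac{(1+|P'|)^s}{1+|P|^2}. \]
\end{lemma}

\begin{proof}
Split $I_0$ into two intervals $I_1,I_2$ of at least $n/3$ integers each. By \eqref{eq:esseen2} and Lemma~\ref{lem:main}, with $k=1$ and $v_1=0$,
\[ \sup_y\PP(|G_{I_i}-y|\le\tau)\le C\tau^2\int_\C\exp\big(-c\gamma^{16}|u|^{\beta/2}\big)\,du\le C\tau^2\gamma^{-64/\beta}. \]
Let $V_i=1+|G_{I_i}|+|G_{I_i}'|$. Conditioning on the coefficients in $I_i$, applying this bound to the other interval, and using Fact~\ref{fact:basic}(a), we get
\[ \E\big[V_i^5;\,|G|\le\tau\big]\le C\tau^2\gamma^{-64/\beta}. \]
On the event $|G|\le\tau$ we have $1+|P|\le V_1+V_2$ and $1+|G'|\le(1+|P'|)(V_1+V_2)$. So on this event $(1+|G'|)^s\le(V_1+V_2)^5(1+|P'|)^s/(1+|P|^2)$, and the lemma follows.
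\end{proof}

If the coefficients are not centered, $|P'|$ may be as large as $\sqrt n$ near $\theta=0$. The next lemma shows that this is harmless on average.

\begin{lemma}\label{lem:parts}
For $|x|\le M+1$ and measurable $\Theta'\subseteq[0,\pi]$,
\[ \int_{\Theta'}\frac{(1+|P'|)^2}{1+|P|^2}\,d\theta\le C\big(|\Theta'|+n^{-1/2}\log n\big). \]
\end{lemma}

\begin{proof}
Put $P_1=A+\mu D$. Since $P-P_1$ and its derivative are bounded, the integrand is at most $C+C|P_1'|^2/(1+|P_1|^2)$. For a smooth real periodic function $g$, integration by parts over a period gives
\[ \int\frac{(g')^2}{1+g^2}=-\int g''\arctan g\le\frac\pi2\int|g''|. \]
Apply this to the real and imaginary parts of $y\mapsto P_1(x/n+iy)$. Using Fact~\ref{fact:basic}(c), we obtain
\[ \int_0^{2\pi}\frac{|P_1'|^2}{1+|P_1|^2}\,d\theta\le\pi|\mu|\int_0^{2\pi}|D''|\,d\theta\le Cn^{-1/2}\log n.\qedhere \]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:path}}

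\begin{proof}
We may work on $\Omega$. We first show that a close root $\zeta$ forces $|G|\le\tau$ on a disc of definite area. Let $b\ge\max\{\delta,|G'(\zeta)|\}$ and $B=B(\zeta,\tau/(2b))$. By \eqref{eq:derivs}, $G'=G'(\zeta)+o(1)$ on $B$. So $|G'|\le2b$ and $|G|\le\tau$ there. Taking $b=1+|G'(\zeta)|$ gives
\begin{equation}\label{eq:force1}
\tau^{-2}\int_B(1+|G'|)^s\,\one\{|G|\le\tau\}\ge c\,(1+|G'(\zeta)|)^{s-2}\qquad(s=2,3).
\end{equation}
If $|G'(\zeta)|<\delta$, we may instead take $b=\delta$, which gives
\begin{equation}\label{eq:force2}
\tau^{-2}\int_B\one\{|G|\le\tau\}\ge c\,\delta^{-2}.
\end{equation}
The constant $c$ is absolute. Every point of $B$ has $|x|\le M+1$, and has angle within $n^{-5}$ of that of $\zeta$. So if the angle of $\zeta$ is $\gamma$-good, with $\gamma\ge\gamma_0$, then all angles in $B$ are $\gamma/2$-good.

Let $\Theta'$ be the set of angles in $[0,\pi]$ within $2n^{-3}$ of $[0,\pi]\setminus\Theta$. The set $[0,\pi]\setminus\Theta$ contains $0$ and $\pi$, and is covered by $[0,n^{-1/3}]$ and $O(n^{2\kappa})$ intervals of length $2/n$. So $|\Theta'|=O(n^{-1/3})$. Consider the event that some close root has a $\gamma_0$-good angle $\theta$ with $[\theta-n^{-3},\theta+n^{-3}]\not\subseteq\Theta$. Apply \eqref{eq:force1} with $s=2$, Markov's inequality, and Lemmas~\ref{lem:ball} and \ref{lem:parts}. Since $\gamma_0^{-64/\beta}=n^{1/4}$, the part of this event in $\Omega$ has probability at most
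\[ Cn^{1/4}\int_{|x|\le M+1}\int_{\Theta'}\frac{(1+|P'|)^2}{1+|P|^2}\,d\theta\,dx\le Cn^{1/4}\big(n^{-1/3}+n^{-1/2}\log n\big)=o(1). \]
Together with Lemma~\ref{lem:rational}, this shows that with probability $1-o(1)$ every close root satisfies $[\theta-n^{-3},\theta+n^{-3}]\subseteq\Theta$.

For such roots, the disc $B$ lies in the region $|x|\le M+1$, $\theta\in\Theta$. In this region $P=A+O(1)$ and $P'=O(1)$, by Fact~\ref{fact:basic}(c). So Lemma~\ref{lem:ball} with $\gamma=1$ gives
\[ \E\,\tau^{-2}\int_{|x|\le M+1}\int_\Theta(1+|G'|)^s\,\one\{|G|\le\tau\}\,d\theta\,dx\le\frac C{1+A^2}\qquad(0\le s\le3). \]
We apply Markov's inequality three times. By \eqref{eq:force1} with $s=3$, the probability that one of these roots has $|G'|>1/\delta$ is at most $C\delta$. By \eqref{eq:force2} and the case $s=0$, the probability that one has $|G'|<\delta$ is at most $C\delta^2$. This proves (a). By \eqref{eq:force1} with $s=2$, the probability that there is any such root is at most $C/(1+A^2)$, which proves (b).
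\end{proof}

\end{document}
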